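\documentclass[reqno,11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\U}{\mathbf{U}}

\title{A short proof that high genus unicellular maps\\ contain large expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Louf proved that a uniform one-face map whose genus is proportional to its size contains, with high probability, an induced expander carrying almost all of its edges. We give a short proof of this theorem. We view the graph of the map as a tree with randomly merged vertices, rule out balanced sparse cuts by one union bound, and then delete one set of vertices. The argument also gives an explicit expansion constant and an exponentially small probability of failure.
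\end{abstract}

\section{Introduction}

\paragraph{Unicellular maps}
A map is a graph drawn on a surface that it cuts into discs, and it is \emph{unicellular} when there is only one disc. On the sphere, the unicellular maps are the plane trees. Building on a bijection of Chapuy~\cite{Cha11}, Chapuy, F\'eray and Fusy~\cite{CFF13} showed that trees describe every other genus as well: the graph of a uniform unicellular map can be sampled by merging the vertices of a uniform plane tree along the cycles of a random permutation.

\paragraph{High genus maps}
Random maps whose genus is proportional to their size behave like hyperbolic spaces. In the unicellular case, the description by trees led to the local limit~\cite{ACCR13} and to the logarithmic order of the diameter~\cite{Ray15}. For triangulations, the corresponding results are in~\cite{BL21} and~\cite{BCL23}, and the latter also proves an isoperimetric inequality. Rare local defects, such as large pendant trees, prevent these maps from being expanders. Following a question of Benjamini, one can ask whether they become expanders once a small part is deleted.

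\paragraph{Large expanders: the result and its proofs}
Louf~\cite{Lou21} answered this question positively for unicellular maps. Fix a sequence with $\frac{g_n}{n}\to\theta\in(0,1/2)$, and write $\U_{n,g_n}$ for a uniform rooted unicellular map with $n$ edges and genus $g_n$.

\begin{theorem}[\cite{Lou21}, Theorem 1.1]\label{thm}
For every $\eps>0$ there is $\kappa=\kappa(\eps,\theta)>0$ such that, with probability tending to $1$ as $n\to\infty$, some induced subgraph of $\U_{n,g_n}$ with at least $(1-\eps)n$ edges is a $\kappa$-expander.
\end{theorem}

Our purpose is to give a simpler proof. For $\eps\le 1/2$, it shows that one can take
\begin{equation}\label{eq_kappa}
\kappa=\frac{\theta}{72\log\frac{1}{\theta\eps}},
\end{equation}
with a probability of failure at most $(n+2)^2e^{-\theta\eps n/6}$ for $n$ large.

The only earlier proof that we know is the original one. It compares the core of the map with a configuration model conditioned to have one face, which requires a lower bound on the probability of that event, drawn from~\cite{BCP19}, and expansion estimates for sets of all sizes. The trees that were removed to form the core are then controlled by generating functions and the saddle point method. This produces a topological minor, which a theorem of Louf and Skerman~\cite{LS23} converts into an induced subgraph. None of these steps is needed here. We only estimate sets of linear size, and for such sets a crude count works on \emph{every} tree, with no information on its degrees or its shape.

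Both halves of our argument have precedents. Flaxman~\cite{Fla07} and Krivelevich, Reichman and Samotij~\cite{KRS15} proved that large sets expand once a few random edges are added to a connected graph. Proposition~\ref{prop_balanced} is an analogue for random identifications of vertices, and like \cite[Theorem 2]{KRS15} it is proved by counting sets with small boundary. Deleting badly expanding sets is a standard way of finding an expander (see~\cite{Kri19,LS23}), and the use of a maximal such set appears for instance in~\cite{KLVZ21}. A criterion close to Lemma~\ref{lem_prune} is \cite[Theorem 2]{LL26}, which Lions and Louf use to find large expanders in high genus triangulations with probability at least $1-\eps$.

\paragraph{Structure of the paper}
After the definitions, Section~\ref{sec_strategy} reduces Theorem~\ref{thm} to a probabilistic statement and a deterministic one, proved in Sections~\ref{sec_balanced} and~\ref{sec_prune}. The only outside input is the description by trees from~\cite{CFF13}. So that nothing is taken on trust, the appendix proves it by a short counting argument. A reader who accepts the published result can skip the appendix.

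\section{Definitions}

Graphs may have loops and multiple edges, and a loop contributes $2$ to the degree of its vertex. We denote by $e(G)$ the number of edges of a graph $G$. For a set $X$ of vertices, $\overline X$ is its complement, $G[X]$ is the subgraph that it induces, $\vol_G(X)$ is the sum of its degrees, and $\partial_G(X)$ counts the edges between $X$ and $\overline X$. We call $G$ a \emph{$\kappa$-expander} if
\[
h_G(X):=\frac{\partial_G(X)}{\min(\vol_G(X),\vol_G(\overline X))}\ge\kappa
\]
whenever $X$ and $\overline X$ are nonempty. We call $X$ \emph{$\eps$-balanced} if both $\vol_G(X)$ and $\vol_G(\overline X)$ are larger than $\eps\, e(G)$.

Gluing the sides of a $2n$-gon in pairs so as to obtain an oriented surface of genus $g$ yields a \emph{unicellular map} of genus $g$. Its graph has $n$ edges and $n+1-2g$ vertices. The map is \emph{rooted} if an oriented edge is distinguished, and $\U_{n,g}$ is uniform among the rooted unicellular maps with these parameters. \emph{Plane trees} are the case $g=0$.

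A permutation of a set with $n+1$ elements is a \emph{C-permutation of genus $g$} if it has $n+1-2g$ cycles, all of odd length. If $\sigma$ permutes the vertices of a tree $T$, then $T/\sigma$ is the graph obtained by merging each cycle of $\sigma$ into one vertex and keeping all the edges.

\section{Strategy of proof}\label{sec_strategy}

We first pass from maps to trees.

\begin{theorem}[\cite{CFF13}, Theorem 5]\label{thm_CFF}
Let $n\ge1$ and $0\le 2g\le n$. Let $T$ be a uniform rooted plane tree with $n$ edges and, given $T$, let $\sigma$ be a uniform C-permutation of genus $g$ of its vertices. Then, up to isomorphism, $T/\sigma$ has the same law as the graph of $\U_{n,g}$.\footnote{In~\cite{CFF13} each cycle also carries a sign. The number of cycles being fixed, the signs do not affect the law of $T/\sigma$.}
\end{theorem}

Next, whatever the tree, merging its vertices makes all balanced sets expand.

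\begin{prop}\label{prop_balanced}
Let $\theta,\eps,\delta\in(0,1]$ satisfy
\begin{equation}\label{eq_delta}
\delta\log\frac{3e}{\delta\eps}\le\frac\theta2,
\end{equation}
and let $\theta(n+1)\le 2g\le n$. Let $T$ be any tree with $n$ edges, and let $\sigma$ be a uniform C-permutation of genus $g$ of its vertices. With probability at least $1-(n+2)^2e^{-\theta\eps n/6}$, every $\eps$-balanced set $X$ of $G=T/\sigma$ satisfies $h_G(X)>\delta/3$.
\end{prop}

Finally, no other set has to be examined.

\begin{lem}\label{lem_prune}
Let $0<\eps\le1/2$ and $\kappa>0$. Let $G$ be a graph with $n\ge 1$ edges in which every $\eps$-balanced set $X$ satisfies $h_G(X)>2\kappa$. Then some induced subgraph of $G$ with at least $(1-\eps)n$ edges is a $\kappa$-expander.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm}]
We may assume $\eps\le1/2$. Choose $\delta\in(0,1]$ small enough for~\eqref{eq_delta} to hold, and set $\kappa=\delta/6$. For $n$ large we have $\theta(n+1)\le2g_n\le n$. Realize the graph of $\U_{n,g_n}$ as $T/\sigma$ by Theorem~\ref{thm_CFF}, apply Proposition~\ref{prop_balanced} conditionally on $T$, and conclude by Lemma~\ref{lem_prune}.
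\end{proof}

To obtain~\eqref{eq_kappa}, put $L=\log\frac1{\theta\eps}\ge\log4$ and $\delta=\frac{\theta}{12L}$. Then $\log\frac{3e}{\delta\eps}=\log(36e)+\log L+L\le 6L$, which gives~\eqref{eq_delta}.

\section{Balanced sets expand}\label{sec_balanced}

A tree has few sets with small boundary, and each of them is unlikely to be a union of cycles of $\sigma$. We start with the second point.

\begin{lem}\label{lem_cycles}
Let $\sigma$ be a permutation of $N$ elements with $N-r$ cycles, and let $1\le k\le N/2$. Among the subsets of size $k$, the proportion that are unions of cycles of $\sigma$ is at most $(N+1)e^{-rk/N}$.
\end{lem}

\begin{proof}
Put $p=k/N$ and $q=1-p\ge p$. Let $R$ contain each element independently with probability $p$. A cycle of length $\ell$ lies entirely inside or entirely outside $R$ with probability
\[
p^\ell+q^\ell\le(p+q)q^{\ell-1}=q^{\ell-1}.
\]
The numbers $\ell-1$ sum to $r$ over all cycles, so $R$ is a union of cycles with probability at most $q^r\le e^{-rk/N}$. The proportion in the statement is the probability of the same event conditionally on $|R|=k$. Since $k$ is the most likely of the $N+1$ values of the binomial variable $|R|$, conditioning costs a factor at most $N+1$.
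\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_balanced}]
Suppose that $X$ is $\eps$-balanced and $h_G(X)\le\delta/3$. Let $A$ be the set of vertices of $T$ that are merged into vertices of $X$, and let $k=|A|$. Replacing $X$ by $\overline X$ if necessary, we assume $k\le(n+1)/2$. The set $A$ is a union of cycles of $\sigma$, and it has the same volume and boundary in $T$ as $X$ has in $G$. Since $T[A]$ is a forest and $\delta\le1$,
\[
\vol_G(X)=2e(T[A])+\partial_G(X)\le 2k+\tfrac13\vol_G(X).
\]
Hence $\vol_G(X)\le3k$, and therefore
\begin{equation}\label{eq_bad}
\frac{\eps n}{3}<k\le\frac{n+1}{2},\qquad \partial_T(A)\le\delta k.
\end{equation}
It remains to bound the probability that some set satisfying~\eqref{eq_bad} is a union of cycles.

Fix $k$ in this range. As $T$ is connected, a set of vertices is determined up to complement by its boundary edges. We use the standard bound $\sum_{j\le m}\binom nj\le(en/m)^m$, valid for real $0<m\le n$, and then~\eqref{eq_delta}. The number of sets $A$ with $\partial_T(A)\le\delta k$ is at most
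\[
2\sum_{j\le\delta k}\binom nj\le2\Big(\frac{en}{\delta k}\Big)^{\delta k}\le2\Big(\frac{3e}{\delta\eps}\Big)^{\delta k}\le2e^{\theta k/2}.
\]
The law of $\sigma$ is invariant under relabelling the vertices, so all sets of size $k$ have the same probability of being a union of cycles. By Lemma~\ref{lem_cycles} with $N=n+1$ and $r=2g\ge\theta N$, this probability is at most $(n+2)e^{-\theta k}$. The union bound gives
\[
\sum_{\eps n/3<k\le(n+1)/2}2(n+2)e^{-\theta k/2}\le(n+2)^2e^{-\theta\eps n/6}.\qedhere
\]
\end{proof}

\section{Deleting one set leaves an expander}\label{sec_prune}

The expander is the complement of a maximal small set with small boundary.

\begin{proof}[Proof of Lemma~\ref{lem_prune}]
Let $S$ be maximal for inclusion among the sets of vertices such that
\[
\vol_G(S)\le\eps n\qquad\text{and}\qquad\partial_G(S)\le\kappa\vol_G(S).
\]
It exists because the empty set qualifies. The graph $H=G[\overline S]$ has at least $n-\vol_G(S)\ge(1-\eps)n$ edges.

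Split the vertices of $H$ into two nonempty sets $X$ and $Y$, named so that $\vol_G(X)\le\vol_G(Y)$. Since $\vol_G(X)\ge\vol_H(X)$, it suffices to show that $\partial_H(X)>\kappa\vol_G(X)$. If this fails, then $S'=S\cup X$ satisfies
\[
\partial_G(S')\le\partial_G(S)+\partial_H(X)\le\kappa\vol_G(S'),
\]
so $\vol_G(S')>\eps n$ by maximality of $S$. The complement of $S'$ is $Y$, and
\[
\vol_G(Y)\ge\frac{2n-\vol_G(S)}2\ge\frac{3n}4>\eps n.
\]
Thus $S'$ is $\eps$-balanced. Moreover $\vol_G(S')\le5n/4\le2\vol_G(Y)$, so $h_G(S')\le2\kappa$. This contradicts the assumption on $G$.
\end{proof}

\appendix
\section{Proof of Theorem~\ref{thm_CFF}}

We count both families of objects with a prescribed \emph{quotient} graph, which is easier than prescribing the graph itself. On the side of maps, this is the use of the BEST theorem due to Lass~\cite{Las01} and Bernardi~\cite{Ber12}. On the side of trees, we use a symmetry in the spirit of Bernardi and Morales~\cite{BM14}. A single lemma covers both counts. Its proof is a cancellation of cycles, as in combinatorial proofs of the matrix-tree theorem~\cite{Zei85}.

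\paragraph{Labelled maps}
Let $D=\{-n,\dots,n\}$. We regard $i$ and $-i$ as the two halves of edge $i$, and $0$ as an extra dangling half-edge placed in the corner that precedes the root. A map labelled in this way is encoded by the permutation $\rho$ of $D$ whose cycles list the half-edges around each vertex. Its faces are the cycles of $h\mapsto\rho(-h)$. We call a permutation $\rho$ \emph{unicellular} if there is only one such cycle. Every rooted unicellular map with $n$ edges, and in particular every rooted plane tree, is encoded by exactly $2^nn!$ unicellular permutations, one for each way of numbering and orienting its edges.

A partition $P$ of $D$ defines a graph whose vertices are the $|P|$ blocks of $P$. Let $u(P)$ be the number of unicellular $\rho$ whose partition into cycles is $P$. Let $t(P)$ be the number of pairs $(\rho,\sigma)$ such that $\rho$ is a tree, $\sigma$ is a permutation of its vertices with only odd cycles, and merging along $\sigma$ gives $P$. We will show that
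\begin{equation}\label{eq_identity}
2^{|P|}\,t(P)=2^{n+1}u(P).
\end{equation}
This says that $t$ and $u$ are proportional on the partitions with $n+1-2g$ blocks, which proves Theorem~\ref{thm_CFF}.

Write $P\preceq Q$ if $P$ refines $Q$. By induction along this order, it is enough to prove, for each partition $Q$, that the two sides of~\eqref{eq_identity} have the same sum over $P\preceq Q$.

\paragraph{Random functions without cycles}
Fix $Q$. A permutation is \emph{adapted} if it sends each element into its own block of $Q$. Orient each spanning tree of the graph $Q$ towards the block of $0$, and identify it with the set formed by $0$ and the initial halves of its edges. This set has one element in each block. For $O\subset D$, let $\tau(O)$ be the number of spanning trees contained in $O$. We write $c(\pi)$ for the number of cycles of a permutation $\pi$.

\begin{lem}\label{lem_acyclic}
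Let $O\subset D$ contain $0$, with $k_B:=|O\cap B|\ge1$ for all $B\in Q$. Let $f\colon O\setminus\{0\}\to O$ be a random function such that $f(h)$ always lies in the block of $-h$. Assume that $\gamma\circ f$ has the law of $f$ for every adapted permutation $\gamma$ of $O$. Then
\[
\P(f\text{ has no cycle})=\frac{\tau(O)}{\prod_{B\in Q}k_B}.
\]
\end{lem}

\begin{proof}
Inclusion--exclusion over the cycles of $f$ gives
\[
\P(f\text{ has no cycle})=\sum_{S\subset O\setminus\{0\}}\ \sum_{\pi\text{ permutation of }S}(-1)^{c(\pi)}\,\P(f|_S=\pi).
\]
Suppose that $S$ has two elements in the same block, and let $\gamma$ be their transposition. Replacing $\pi$ by $\gamma\circ\pi$ changes the sign and preserves the probability, so the inner sum vanishes.

For any other $S$, we have $\P(f|_S=\pi)=0$ unless $\pi(h)$ lies in the block of $-h$ for all $h\in S$. In that case the values $f(h)$, $h\in S$, lie in distinct blocks $B$, namely those that meet $S$. By invariance they are independent and uniform in the sets $O\cap B$, so $\P(f|_S=\pi)=\prod_{B\cap S\ne\emptyset}k_B^{-1}$.

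The answer is therefore the same for all $f$ satisfying the assumptions, and we may compute it on an example. Choose $x_B$ uniformly in $O\cap B$, independently for each block, and set $f(h)=x_B$ when $-h\in B$. This function has no cycle exactly when its iterates lead from every $x_B$ to $0$, that is, when $\{x_B:B\in Q\}$ is a spanning tree. This happens for $\tau(O)$ of the $\prod_Bk_B$ choices.
\end{proof}

\paragraph{Counting maps}
Set $\Pi=\prod_{B\in Q}(|B|-1)!$. Let $\rho$ be uniform among the $\prod_B|B|!$ adapted permutations of $D$. Apply Lemma~\ref{lem_acyclic} with $O=D$ and $f(h)=\rho(-h)$ for $h\ne0$. This function has no cycle exactly when every face passes through $0$, that is, when $\rho$ is unicellular. Hence
\begin{equation}\label{eq_maps}
\sum_{P\preceq Q}u(P)=\tau(D)\,\Pi.
\end{equation}

\paragraph{Counting trees}
Call $O\subset D$ an \emph{orientation} if it contains $0$ and exactly one half of each edge, and meets every block. An adapted tree $\rho$ defines an orientation, made of $0$ and the initial halves of its edges directed towards the root. Each cycle of $\rho$ contains exactly one element of this set.

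Now fix an orientation $O$. The number of adapted permutations $\rho$ with exactly one element of $O$ in each cycle is $\prod_B\frac{(|B|-1)!}{(k_B-1)!}$, as one sees by inserting the other elements into the cycles one at a time. Take $\rho$ uniform among them, and let $f(h)$ be the element of $O$ in the cycle of $-h$. For $h\in O\setminus\{0\}$ we have $-h\notin O$, so conjugating $\rho$ by an adapted permutation $\gamma$ of $O$ turns $f$ into $\gamma\circ f$. Thus Lemma~\ref{lem_acyclic} applies. The function $f$ has no cycle exactly when the outgoing edges lead from every vertex to the root, that is, when $\rho$ is a tree with orientation $O$. There are therefore
\[
\frac{\tau(O)\,\Pi}{\prod_{B}k_B!}
\]
adapted trees with orientation $O$, and each has $k_B$ vertices in the block $B$.

\paragraph{Concluding the proof}
A pair $(\rho,\sigma)$ gives a partition $P\preceq Q$ exactly when $\rho$ is adapted and $\sigma$ permutes the vertices within each block. We weight the pair by $2^{|P|}=2^{c(\sigma)}$. With this weight, the permutations of $k\ge1$ elements with only odd cycles contribute in total
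\[
k!\,[z^k]\exp\Big(2\sum_{j\text{ odd}}\frac{z^j}{j}\Big)=k!\,[z^k]\frac{1+z}{1-z}=2\cdot k!.
\]
Multiplying over the blocks cancels the factors $k_B!$, and we get
\[
\sum_{P\preceq Q}2^{|P|}\,t(P)=2^{|Q|}\,\Pi\sum_{O\text{ orientation}}\tau(O)=2^{n+1}\tau(D)\,\Pi.
\]
The last equality holds because a spanning tree has $|Q|-1$ edges, and so lies in $2^{n+1-|Q|}$ orientations. Comparing with~\eqref{eq_maps} proves~\eqref{eq_identity}.\qed

\end{document}
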